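# The fastest rate of convergence of predictive distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_n)$ be an exchangeable sequence of real random variables, with empirical measures $\mu_n$ and directing measure $\mu$, and let

$$D_n(B)=n\{\mu_n(B)-P(X_{n+1}\in B\mid X_1,\ldots,X_n)\}.$$

Under a Dirichlet prior, $D_n$ is bounded. We prove that if $E\sup_t|D_n(-\infty,t]|=O((\log n)^\gamma)$ for some $\gamma<1$, then $\mu$ is a.s. discrete and $\sum_x\mu\{x\}^\alpha<\infty$ for every $\alpha>0$. Nothing is assumed about the prior. A Pólya tree with nonatomic $\mu$ has order at most $\log n$, so the exponent is sharp. In particular, no Bayesian predictive distribution for continuous data stays within a bounded number of ranks of Hill's rule $A_{(n)}$. Exchangeability is essential: we construct a conditionally identically distributed sequence with nonatomic $\mu$ and $\sup_t|D_n(-\infty,t]|\le1$.

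## 1. Introduction and motivations

How close can a Bayesian prediction be to the observed frequencies? Let $X=(X_1,X_2,\ldots)$ be the coordinate sequence on $\mathbb R^\infty$, with law $P$, and put $\mathcal G_n=\sigma(X_1,\ldots,X_n)$. Define

$$a_n(\cdot)=P(X_{n+1}\in\cdot\mid\mathcal G_n),\qquad \mu_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad D_n=n(\mu_n-a_n).$$

For a signed measure $\nu$, write $\|\nu\|=\sup_t|\nu(-\infty,t]|$. Until Section 5, $X$ is exchangeable. Thus $X$ is i.i.d. given a random probability measure $\mu$, whose law is the *prior*.

Berti, Crimaldi, Pratelli and Rigo [2] studied the rate at which $\|\mu_n-a_n\|$ vanishes. Its mean is always $O(n^{-1/2})$. Their Theorem 2 gives a much faster rate: if $P$ has a suitable density with respect to a Ferguson–Dirichlet law, its proof shows that

$$\sup_nE\|D_n\|<\infty. \tag{1}$$

Further upper bounds are in [4, 5, 7], and [8] surveys the subject. The priors in Theorem 2 of [2] live on discrete distributions. This leaves open whether (1) is possible for continuous data and, if it is not, what the best rate is.

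There is a natural candidate for (1). Hill's rule $A_{(n)}$ gives probability $1/(n+1)$ to each gap between the observations. It is also the rule behind conformal predictive distributions [17], and it satisfies $\|D_n\|\le1$. Hill [10] showed that no countably additive exchangeable law obeys it exactly. However, finitely additive ones do [11, 12]. Likewise, the ordered Chinese restaurant process [15] has a bounded analogue of $D_n$, although its number of distinct values grows like a power of $n$. So an obstruction to (1) cannot come from ranks and ties alone. It must use the fact that the observations are real numbers with a countably additive law.

Our main result (Theorem 1) finds the obstruction and its size. Suppose that, with positive probability, $\mu$ is not discrete or has $\sum_x\mu\{x\}^\alpha=\infty$ for some fixed $\alpha\in(0,1)$. Then

$$\limsup_n\frac{n\,E\|\mu_n-a_n\|}{(\log n)^\gamma}=\infty\qquad\text{for all }\gamma<1. \tag{2}$$

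A Pólya tree gives $E\|D_n\|\le5\log n+3$ with nonatomic $\mu$ (Proposition 8). Hence, among all priors for continuous data, the best rate is $(\log n)/n$, up to a factor $(\log n)^{o(1)}$. The rate $1/n$ is confined to discrete priors with rapidly decreasing weights.

Statement (2) resembles Schmidt's theorem [16], by which the empirical measures of any sequence are infinitely often at distance at least $c(\log n)/n$ from the uniform law. There the target is fixed, whereas $a_n$ moves with the data. The difference matters. Conditionally identically distributed (c.i.d.) sequences, the general setting of [2], can satisfy (1) with nonatomic $\mu$; see Section 5.

The idea of the proof is as follows. Multiply the mass of $\mu$ to the left of a point $t$ by a constant, and renormalize. This *tilt* perturbs the prior, and $D_n(-\infty,t]$ is the score of the data for the perturbation. Small $D_n$ thus means that the prior is nearly invariant under tilts. Now cut the line at finitely many points and represent the cells by adjacent subintervals of $[0,1]$, with lengths given by their masses. Tilts act on this partition by piecewise linear maps. We show that no random fine partition is nearly invariant under such maps, and that the defects at different scales add up.

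We close with two remarks.

(i) The central device of Section 3.1 is borrowed. It is a recursive colouring of intervals by means of a Lipschitz map of the Hilbert ball without approximate fixed points, followed by a comparison of correlations between colours. It comes from the proof in [14] that Thompson's group $F$ is not amenable, a preprint cited here from memory. No result of [14] is assumed. What is added is an infinitesimal form of that argument, its summation over many scales, and its transfer to a finite sample under an arbitrary prior. The summation uses Riesz products, as in Halász [9].

(ii) The bound (2) concerns means and, for a general prior, a subsequence. A bound for all large $n$ holds when $\mu$ has an absolutely continuous part (Corollary 7). We do not know whether $\gamma=1$ can be allowed in (2) with a positive limit superior.

## 2. Main results

In what follows, $C$ denotes an absolute constant which may change from line to line, and $b\le2$ is a fixed smooth probability density with compact support in $(0,1)$.

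**Theorem 1.** *Let $X$ be exchangeable and $\alpha\in(0,1)$. Suppose that, with positive probability, $\mu$ is not discrete or $\sum_x\mu\{x\}^\alpha=\infty$. Then (2) holds.*

Theorem 1 follows from a finite-sample inequality. Cut $\mathbb R$ at finitely many points into intervals $I_1,\ldots,I_l$, closed on the right and listed from left to right. Let

$$H(\beta)=\log\sum_{c=1}^l\mu(I_c)^\beta,\qquad 0<\beta<1.$$

**Theorem 2.** *There is an absolute constant $A$ with the following property. If $\alpha,\delta\in(0,1)$, if $h\ge k\ge e^{A/\delta}$ are integers, and if $\log n\ge Ah/(\alpha\delta^2)$, then*

$$E\|D_n\|\ge\alpha e^{-A/\delta}\,\frac{k}{\log k}\;P\big(H(\alpha)\ge2k,\ H(\alpha(1-\delta))\le h/2\big)-A .$$

The number $l$ of cells does not appear. This is essential, since Theorem 1 gives no control on how many cells are needed to split up $\mu$.

The proof rests on a deterministic lemma. For a probability vector $\rho=(\rho_1,\ldots,\rho_l)$, let $\rho^{c,s}$ be obtained by multiplying $\rho_1,\ldots,\rho_c$ by $e^s$ and normalizing. Put

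$$\partial_cv(\rho)=\frac{d}{ds}v(\rho^{c,s})\Big|_{s=0}.$$

Given $\delta,k,h$, call $\rho$ *regular* if $\max_c\rho_c\le e^{-k}$ and $\sum_c\rho_c^{1-\delta}\le e^h$.

**Lemma 3.** *There is an absolute constant $A_1$ with the following property. For $\delta\in(0,1)$, integers $h\ge k\ge e^{A_1/\delta}$ and any $l$, there are functions $v_1,\ldots,v_l\ge0$ of $\rho$ such that each $\partial_cv_c$ exists and:*

(a) *$\sum_c|v_c(\rho)-v_c(\rho')|\le\Lambda\|\rho-\rho'\|_1$ for all $\rho,\rho'$, where $\Lambda=e^{A_1h/\delta}$;*

(b) *$\sum_cv_c(\rho)\le A_1$ if $\max_c\rho_c\le e^{-k}$;*

(c) *$\sum_c\partial_cv_c(\rho)\ge e^{-A_1/\delta}k/\log k-A_1$ if $\rho$ is regular.*

Lemma 3 is proved in Section 3.

**Proof of Theorem 2.** Let $N=(N_1,\ldots,N_l)$ be the cell counts of $X_1,\ldots,X_{n+1}$, and $N^*$ those of $X_1,\ldots,X_n$. Write $N^{-j}$ for $N$ with $N_j$ lowered by one. Sums over $j$ are restricted to $N_j\ge1$. Put $B_c=I_1\cup\cdots\cup I_c$ and $F_c=\mu_{n+1}(B_c)$.

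For any function $\Psi$ of the counts,

$$E\{\Psi(N^*)D_n(B_c)\}=(n+1)E\big\{\Psi(N^*)\big(F_c-1_{B_c}(X_{n+1})\big)\big\}.$$

By exchangeability, the right side equals $E\sum_jN_j(F_c-1_{\{j\le c\}})\Psi(N^{-j})$. Since $\sum_jN_j(F_c-1_{\{j\le c\}})=0$, we obtain

$$E\{\Psi(N^*)D_n(B_c)\}=E\sum_jN_j(1_{\{j\le c\}}-F_c)\{\Psi(N)-\Psi(N^{-j})\}. \tag{3}$$

*The test functions.* Let $\alpha'=\alpha(1-\delta)$ and $Z_\beta(N)=\sum_j(N_j/n)^\beta$. Define the cutoff

$$\chi(N)=\min\{1,\ (\log Z_\alpha(N)-k-2)_+,\ (h-2-\log Z_{\alpha'}(N))_+\}.$$

Let $\xi_1,\ldots,\xi_l$ be i.i.d. with density $b$, and let $\rho(N,\xi)$ be the probability vector proportional to $(N_j^\alpha e^{\xi_j})_j$. Put

$$\bar v_c(N)=E_\xi\,v_c(\rho(N,\xi)),\qquad \Psi_c=\chi\,\bar v_c.$$

If $\chi(N)>0$, then $\rho(N,\xi)$ is regular for every $\xi$, and $\max_c\rho_c(N^{-j},\xi)\le e^{-k}$ for every $j$. The same regularity holds for count vectors of total $n$. By (b),

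$$\sum_cE\{\Psi_c(N^*)D_n(B_c)\}\le A_1E\|D_n\|. \tag{4}$$

Apply (3) to $\Psi_c$, sum over $c$, and write

$$\Psi_c(N)-\Psi_c(N^{-j})=\chi(N)\{\bar v_c(N)-\bar v_c(N^{-j})\}+\{\chi(N)-\chi(N^{-j})\}\,\bar v_c(N^{-j}). \tag{5}$$

*The second term in (5).* For $\beta\in(0,1)$, we have $N_j\{N_j^\beta-(N_j-1)^\beta\}\le N_j^\beta$ and $Z_\beta(N^{-j})\ge Z_\beta(N)/2$. Hence

$$\sum_jN_j|\log Z_\beta(N)-\log Z_\beta(N^{-j})|\le2,\qquad\text{so}\qquad \sum_jN_j|\chi(N)-\chi(N^{-j})|\le4 .$$

Whenever $\chi(N)\ne\chi(N^{-j})$, property (b) applies at $N^{-j}$. So this term contributes at most $4A_1$ in absolute value.

*The first term in (5).* Suppose $\chi(N)>0$, and let $\pi_j=N_j^\alpha/\sum_iN_i^\alpha$, which is at most $1/2$. The vector $\bar v=(\bar v_c)_c$ is a smooth function of the variables $x_j=\log N_j$, because it is a convolution with a smooth density.

As the $j$th weight varies in $[0,eN_j^\alpha]$, with the other weights fixed, (a) shows that $v$ varies by at most $C\Lambda\pi_j$ in $\ell^1$. Differentiate the density $b$ and use $\int b'=\int b''=0$. It follows that the first two derivatives of $\bar v$ in $x_j$ have $\ell^1$ norm at most $C\Lambda\pi_j$ on $x_j\le\log N_j$. Therefore

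$$\Big\|N_j\{\bar v(N)-\bar v(N^{-j})\}-\frac{\partial\bar v}{\partial x_j}(N)\Big\|_1\le\frac{C\Lambda\pi_j}{N_j}.$$

This is Taylor's formula if $N_j\ge2$. If $N_j=1$, each of the two terms is bounded separately. The total error is at most

$$C\Lambda\sum_j\frac{\pi_j}{N_j}\le C\Lambda\,n^{-\alpha\delta}\frac{Z_{\alpha'}(N)}{Z_\alpha(N)}\le C\Lambda\,n^{-\alpha\delta}e^h\le C,$$

provided $A\ge A_1+1$.

Multiplying all counts by the same number does not change $\bar v$. Thus

$$\sum_j(1_{\{j\le c\}}-F_c)\frac{\partial\bar v_c}{\partial x_j}=\sum_{j\le c}\frac{\partial\bar v_c}{\partial x_j}=\alpha\,E_\xi\,\partial_cv_c(\rho(N,\xi)),$$

where (a) justifies differentiation under $E_\xi$. By (3), (4) and (c),

$$A_1E\|D_n\|\ge\alpha e^{-A_1/\delta}\frac k{\log k}\,E\chi(N)-C. \tag{6}$$

*The cutoff.* Condition on $\mu$, and suppose $H(\alpha)\ge2k$ and $H(\alpha')\le h/2$. By Jensen's inequality, $Z_{\alpha'}(N)$ has conditional mean at most $2e^{h/2}$. So $Z_{\alpha'}(N)\le e^{h-3}$ with probability at least $3/4$, if $A$ is large.

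Cells with $\mu(I_j)<n^{-1/2}$ contribute at most $n^{-\alpha\delta/2}e^{h/2}\le1$ to $e^{H(\alpha)}$. All other cells satisfy $N_j\ge n\mu(I_j)/2$, except with probability at most $\sqrt n\,e^{-\sqrt n/8}\le1/4$. In that case, $Z_\alpha(N)\ge(e^{2k}-1)/2\ge e^{k+3}$.

Hence $\chi(N)=1$ with conditional probability at least $1/2$. The theorem follows from (6) by taking $A$ large enough. $\square$

**Proof of Theorem 1.** Let $H_s$ be the function $H$ for the cut points $2^{-s}\mathbb Z\cap[-s,s]$. On the event in the statement, whose probability we call $p_*$, we have $H_s(\alpha)\to\infty$. Indeed, any finite set of atoms is eventually separated. Also, a nonatomic part $\nu\ne0$ of $\mu$ gives

$$\sum_c\mu(I_c)^\alpha\ge\nu(\mathbb R)\big(\max_c\nu(I_c)\big)^{\alpha-1}\to\infty.$$

Fix $\varepsilon\in(0,1)$ and define

$$k_i=\lceil\exp\{(1+\varepsilon)^i\}\rceil,\qquad\delta_i=(i+1)^{-2},\qquad\alpha_1=\alpha,\qquad\alpha_{i+1}=\alpha_i(1-\delta_i).$$

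Then $\alpha_i\downarrow\alpha/2$. Take any $i_0$ with $\sum_{i\ge i_0}i^{-2}<p_*/2$, and choose $s$ so that $P(H_s(\alpha)\ge2k_{i_0})\ge p_*/2$.

The function $H_s$ is nonincreasing and bounded. So, on the last event, there is a largest $i\ge i_0$ with $H_s(\alpha_i)\ge2k_i$. Consequently, for some nonrandom $i\ge i_0$,

$$P\big(H_s(\alpha_i)\ge2k_i,\ H_s(\alpha_{i+1})<2k_{i+1}\big)\ge i^{-2}.$$

Apply Theorem 2 with $\alpha_i$, $\delta_i$, $k=k_i$, $h=4k_{i+1}$ and $n=\lceil\exp(k_i^{1+2\varepsilon})\rceil$. Since $k_{i+1}\le k_i^{1+\varepsilon}+1$ and $e^{A/\delta_i}=k_i^{o(1)}$, its hypotheses hold when $i_0$ is large. It gives $E\|D_n\|\ge k_i^{1-\varepsilon}$.

As $i_0$ can be arbitrarily large, $E\|D_n\|\ge\frac12(\log n)^{(1-\varepsilon)/(1+2\varepsilon)}$ for infinitely many $n$. Since $\varepsilon$ is arbitrary, (2) follows. $\square$

Theorem 1 applies on any state space to the sets $\{\phi\le t\}$, $t\in\mathbb R$, for a measurable real function $\phi$, with $\mu\circ\phi^{-1}$ in place of $\mu$. This is because conditioning on $\phi(X_1),\ldots,\phi(X_n)$ only decreases $E\|D_n\|$. It therefore covers, for instance, half-spaces in $\mathbb R^d$.

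## 3. Test functions on ordered partitions

This section proves Lemma 3. We use one external result, due to Benyamini and Sternfeld [1]. If $\mathbb B$ is the closed unit ball of $\ell^2$, there are constants $L\ge1$ and $\eta>0$ and a map $f:\mathbb B\to\mathbb B$ such that

$$\|f(x)-f(y)\|_2\le L\|x-y\|_2\quad\text{and}\quad\|f(x)-x\|_2\ge\eta\qquad\text{for all }x,y\in\mathbb B. \tag{7}$$

Fix $f$, and put $c_0=\eta^2/(8L^2)$ and $T=T_0^{1/\delta}$. Here $T_0\ge2eL$ is a large absolute constant, so that $(T/2)^\delta\ge eL$. Taking $A_1$ large, we may assume $h\ge k\ge T$.

Represent $\rho$ by the *cuts* $t_c=\rho_1+\cdots+\rho_c$ and the *cells* $[t_{c-1},t_c]$, where $t_0=0$. If $t=t_c$, the cells of $\rho^{c,s}$ are the images of those of $\rho$ under the map $\tau$ which fixes $0$ and has slopes

$$\lambda_-=\frac{e^s}{e^st+1-t}\ \text{ to the left of }t,\qquad \lambda_+=\frac1{e^st+1-t}\ \text{ to the right of }t. \tag{8}$$

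At $s=0$, the derivatives of $\lambda_-$, $\lambda_+$ and $\tau(t)$ are $1-t$, $-t$ and $t(1-t)$, respectively.

### 3.1. A recursive colouring of intervals

A *child* of $J=[u,u+\ell]$ is the random interval with left endpoint $u+\ell\xi/2$ and length $\ell(1+\xi')/T$, where $\xi,\xi'$ are independent with density $b$. It is contained in $J$. Let $\kappa_J$ be its law, regarded as a measure on pairs of endpoints.

Let $\sigma(J)$ be one minus the largest fraction of $J$ covered by a single cell. Define *colours* $p_d(J)\in\mathbb B$ by

$$p_0=0,\qquad p_{d+1}(J)=\sigma(J)\,f\big(\bar p_d(J)\big),\qquad \bar p_d(J)=\int p_d\,d\kappa_J .$$

Put $p=p_{h+k}$ and $\bar p=\bar p_{h+k}$. Two properties follow by induction on $d$.

* **Covariance.** If the map $\tau$ in (8) is affine on $J$, then the colour of $\tau(J)$ for $\rho^{c,s}$ equals the colour of $J$ for $\rho$.
* **Continuity.** Replacing $\rho$ by $\rho'$ changes $\sigma(J)$ by at most $2\|\rho-\rho'\|_1/|J|$. It therefore changes $p_d(J)$ by at most $(2LT)^d\|\rho-\rho'\|_1/|J|$.

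**Lemma 4.** *If $\rho$ is regular, $J\subset[0,1]$ and $|J|\ge e^{-k/2}$, then*

$$\int\|\bar p(J')-\bar p(J)\|_2^2\,\kappa_J(dJ')\ge2c_0. \tag{9}$$

**Proof.** Let $I\subset[0,1]$ be an interval and $I^{(d)}$ its random descendant of generation $d\ge1$. Iterating (7) gives

$$\|p_{d+1}(I)-p_d(I)\|_2\le L^d\,E\sigma(I^{(d)}).$$

The interval $I^{(d)}$ has length at most $(2/T)^d$, and its left endpoint has density at most $4/|I|$. Also, $\sigma$ vanishes on intervals contained in a cell. Hence

$$L^dE\sigma(I^{(d)})\le\frac{4L^d}{|I|}\sum_c\min\{\rho_c,(2/T)^d\}\le\frac{4L^d(2/T)^{d\delta}}{|I|}\sum_c\rho_c^{1-\delta}\le\frac{4e^{h-d}}{|I|}.$$

Take $d=h+k$ and use $1-\sigma(I)\le e^{-k}/|I|$. This gives

$$\|p(I)-f(\bar p(I))\|_2\le5e^{-k}/|I|.$$

For a child $I=J'$ of $J$, the right side is at most $5ke^{-k/2}\le\eta/2$. Since $\bar p(J)$ is the average of $p(J')$,

$$\eta\le\|f(\bar p(J))-\bar p(J)\|_2\le\frac\eta2+L\int\|\bar p(J')-\bar p(J)\|_2\,\kappa_J(dJ').$$

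Jensen's inequality yields (9). $\square$

### 3.2. A statistic which detects tilts

For $z\in\mathbb R^4$ with $z_1<z_2$ and $z_3<z_4$, put

$$q(z)=\langle p[z_1,z_2],\,p[z_3,z_4]\rangle,$$

and put $q(z)=0$ otherwise. Then $|q|\le1$. The *shape* of $z$ is $\ell=(\ell_1,\ell_2,\ell_3)$, where $\ell_i=z_{i+1}-z_i$. Write $\mathbf 1=(1,1,1,1)$.

A *kernel* is a smooth function $K$ on $\mathbb R^4$, supported in $[-4,4]^4\cap\{\min_i\ell_i\ge T^{-2}\}$. Its *profile* $\bar K=\int K(z-t\mathbf 1)\,dt$ is a function of the shape only. For $r>0$, define

$$K[r](t)=\int q(t\mathbf 1+rz)K(z)\,dz .$$

Then $|K[r]|\le\|K\|_1$ and $|K[r]'|\le r^{-1}\|\sum_i\partial K/\partial z_i\|_1$. Moreover, if $\bar K=0$ and $g$ is Lipschitz with compact support, then

$$\Big|\int g(t)\,K[r](t)\,dt\Big|\le4r\|K\|_1\|g'\|_1. \tag{10}$$

To see this, substitute $u=t+rz_1$. The argument of $q$ then depends only on $u$ and the shape. Replacing $g(u-rz_1)$ by $g(u)$ makes the integral zero, and changes it by at most the right side of (10).

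Call a smooth function *tame* if it and its derivatives of each fixed order are bounded by an absolute power of $T$. For a kernel $W$, put

$$W^-=\sum_i\frac{\partial}{\partial z_i}\{\min(z_i,0)\,W\},\qquad W^0=\sum_i\frac{\partial}{\partial z_i}\{z_iW\}.$$

**Lemma 5.** *There are tame kernels $\Gamma$ and $W$, not depending on $\rho$, such that:*

(i) *$\Gamma[r](t)\ge c_0$ if $\rho$ is regular, $1/4\le t\le3/4$ and $e^{-k/2}\le r\le1/4$;*

(ii) *$W$ vanishes near every $z$ with $0\in[z_1,z_2]\cup[z_3,z_4]$, so that $W^-$ is also a tame kernel;*

(iii) *$W$, $W^0$ and $W^--\Gamma$ have zero profile.*

**Proof.** *Construction of $\Gamma$.* Let $J_0=[0,1]$, and let $\Gamma_1$ be the density on $\mathbb R^4$ of the signed measure

$$\int(\kappa_{J'}-\kappa_{J_0})^{\otimes2}\,\kappa_{J_0}(dJ').$$

It is tame, is symmetric in the two intervals, and has integral zero. Expanding the square shows that the left side of (9), for $J=[t,t+r]$, equals $\int q(t\mathbf 1+rz)\Gamma_1(z)\,dz$.

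Pairs of intervals at distance at most $2T^{-2}$ carry $|\Gamma_1|$-mass at most $128/T$. Indeed, take independent children of $J_1,J_2\in\{J_0,J'\}$, with $|J_1|\ge|J_2|$. If they are that close, their left endpoints are within $4|J_1|/T$ of each other. This has probability at most $32/T$.

Let $\zeta$ be a fixed smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\Gamma_0$ be a fixed smooth probability density supported in $[0,1]^4\cap\{\min_i\ell_i\ge1/10\}$. Put

$$\Gamma=2\zeta(T^2\ell_2)\,\Gamma_1-\lambda\Gamma_0,$$

with $\lambda$ chosen so that $\int\Gamma=0$. By symmetry and the preceding estimate, $|\lambda|\le128/T$. Lemma 4 then gives $\Gamma[r](t)\ge2c_0-256/T\ge c_0$, which is (i).

*Construction of $W$.* The profile $\bar\Gamma$ is tame, is supported in $[T^{-2},1]^3$ and has integral zero. Hence

$$\bar\Gamma=\sum_{i=1}^3\frac{\partial Y_i}{\partial\ell_i}$$

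with tame functions $Y_i$ supported in the same cube. Explicitly, let $b_0$ be a smooth probability density supported in $[1/2,1]$. Let $Y_1,Y_2,Y_3$ be the primitives, in $\ell_1,\ell_2,\ell_3$ respectively, of

$$\bar\Gamma-b_0(\ell_1)\Omega_2,\qquad b_0(\ell_1)\{\Omega_2-b_0(\ell_2)\Omega_3\},\qquad b_0(\ell_1)b_0(\ell_2)\Omega_3,$$

where $\Omega_2=\int\bar\Gamma\,d\ell_1$ and $\Omega_3=\int\Omega_2\,d\ell_2$.

For $i=1,3$, define

$$\theta_i(t;z)=\zeta\Big(3-\frac{6(z_i-t)}{\ell_2}\Big)\,\zeta\Big(3-\frac{6(t-z_{i+1})}{\ell_2}\Big).$$

This equals $1$ within distance $\ell_2/6$ of $[z_i,z_{i+1}]$, and $0$ beyond distance $\ell_2/3$. Let $\theta_2(t;z)=\ell_2^{-1}b((t-z_2)/\ell_2)$, and put

$$G=\frac{Y_1}{\ell_1}\theta_1+\frac{Y_3}{\ell_3}\theta_3+\Big(Y_2-\frac{Y_1}{\ell_1}\int_{z_2}^{z_3}\theta_1\,dt-\frac{Y_3}{\ell_3}\int_{z_2}^{z_3}\theta_3\,dt\Big)\theta_2,$$

extended by zero outside $z_1<z_2<z_3<z_4$. The function $G(t;z)$ is tame and is invariant under joint translation of $t$ and $z$. In $t$, it has compact support and is constant near $[z_1,z_2]$ and near $[z_3,z_4]$. It also satisfies

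$$\int_{z_i}^{z_{i+1}}G(t;z)\,dt=Y_i,\qquad i=1,2,3.$$

Define $W$ by $W(z-t\mathbf 1)=-\partial G(t;z)/\partial t$. Then (ii) holds and $\bar W=0$. Integration by parts in $t$ gives

$$\overline{W^-}=\sum_i\frac{\partial V_i}{\partial z_i},\qquad\text{where }V_i(z)=-\int_{z_i}^\infty G(t;z)\,dt .$$

Each $V_i$ depends only on the shape, and $V_{i+1}-V_i=Y_i$. In the coordinates $(z_1,\ell_1,\ell_2,\ell_3)$, the field $V$ thus has components $(V_1,Y_1,Y_2,Y_3)$, and its divergence is $\bar\Gamma$.

For $W^0$, the same computation gives $V_i=-\int G\,dt$ for all $i$. The divergence is then zero. This proves (iii). $\square$

Tilting at a cut $t$ has a simple effect on $W[r]$ at that cut. By (ii), only intervals on which $\tau$ is affine are involved, so covariance applies. Write $\lambda_i=\lambda_-$ if $z_i<0$ and $\lambda_i=\lambda_+$ otherwise. After a change of variables, the value of $W[r]$ for the tilted partition, at the tilted cut $\tau(t)$, is

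$$\int q(t\mathbf 1+rz)\,W(\lambda_1z_1,\ldots,\lambda_4z_4)\,\lambda_1\lambda_2\lambda_3\lambda_4\,dz,$$

where $q$ refers to the original partition. Only the kernel depends on $s$. Differentiating at $s=0$ gives

$$\partial_c\{W[r](t_c)\}=W^-[r](t_c)-t_c\,W^0[r](t_c). \tag{11}$$

### 3.3. Adding up the scales

**Proof of Lemma 3.** Let $M=T^C$ bound $\|K\|_1$ and $\|\sum_i\partial K/\partial z_i\|_1$ for $K=\Gamma,W,W^-,W^0$. Put

$$m=\Big\lfloor\frac k{4\log k}\Big\rfloor,\qquad r_j=k^{-2j}\quad(0\le j\le m),$$

so that $r_m\ge e^{-k/2}$. For $1\le j\le m$, let

$$\phi_j=\frac{W[r_j]}{2M},\qquad\psi_j(t)=\frac{W^-[r_j](t)-t\,W^0[r_j](t)}{2M}.$$

On $[0,1]$, we have $|\phi_j|\le1/2$, $|\phi_j'|\le1/(2r_j)$, $|\psi_j|\le1$ and $|\psi_j'|\le2/r_j$.

Fix a smooth probability density $w_0$ supported in $[1/4,3/4]$. Define

$$w_j=w_0\prod_{i\le j}(1+\phi_i),\qquad v_c(\rho)=\rho_c\,w_m(t_c).$$

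For Lipschitz $g$ supported in $[1/4,3/4]$, write $|g|_j=\max\{\|g\|_1,\ r_j\|g'\|_1\}$. Applying (10) to $g$ and to $|g|$ gives

$$\Big|\int g\phi_j\Big|\le2k^{-2}|g|_{j-1},\qquad|g(1+\phi_j)|_j\le(1+2k^{-2})\,|g|_{j-1}.$$

By iteration, for $0\le j\le j'\le m$, the function $\tilde g=g\prod_{j<i\le j'}(1+\phi_i)$ satisfies

$$|\tilde g|_{j'}\le2|g|_j,\qquad\Big|\int\tilde g-\int g\Big|\le4mk^{-2}|g|_j. \tag{12}$$

In particular, $|w_j|_j\le C$ and $\int w_j\ge1/2$. We shall also use the Riemann sum estimate

$$\Big|\sum_c\rho_c\,g(t_c)-\int g\Big|\le\max_c\rho_c\cdot\|g'\|_1. \tag{13}$$

*Property (b).* Apply (13) to $w_m$, and note that $e^{-k}/r_m\le1$.

*Property (a).* We have $\sup w_m\le C2^m$, and all intervals entering the $\phi_j$ have length at least $r_mT^{-2}$. By continuity of the colours, the Lipschitz constant in (a) is at most

$$Cm2^m\,T^2(2LT)^{h+k}/r_m\le T^{Ch}.$$

*Property (c).* We have $\partial_c\rho_c=(1-t_c)\rho_c\ge0$. So, by (11), $\partial_cv_c$ exists and is at least $\rho_c\,\dot w(t_c)$, where

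$$\dot w(t)=t(1-t)w_0'(t)\prod_{i\le m}(1+\phi_i(t))+\sum_{j=1}^m\psi_j(t)\,w_{j-1}(t)\prod_{j<i\le m}(1+\phi_i(t)).$$

Since $|\psi_jw_{j-1}|_j\le C$, (12) yields $\|\dot w'\|_1\le Cm/r_m$ and

$$\int\dot w\ge\sum_{j=1}^m\int\psi_jw_{j-1}-C-Cm^2k^{-2}.$$

Now use Lemma 5(iii) and (10), once with $g=w_{j-1}$ and once with $g(t)=tw_{j-1}(t)$. For regular $\rho$, together with Lemma 5(i), this gives

$$\int\psi_jw_{j-1}\ge\frac1{2M}\int\Gamma[r_j]\,w_{j-1}-Ck^{-2}\ge\frac{c_0}{4M}-Ck^{-2}.$$

Finally, (13) shows that

$$\sum_c\partial_cv_c(\rho)\ge\frac{c_0m}{4M}-C .$$

Every absolute power of $T$ has the form $e^{C/\delta}$. Hence (a)–(c) hold for a large enough $A_1$. $\square$

## 4. Exchangeable data without ties

The observations are a.s. distinct exactly when $\mu$ is a.s. nonatomic. Theorem 1 applies to every such sequence.

### 4.1. Connections with Hill's rule

Let $X_{(1)}<\cdots<X_{(n)}$ be the order statistics. The distance of the predictive distribution from $A_{(n)}$, measured in ranks, is

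$$R_n=\max_{1\le i\le n}\big|(n+1)\,P(X_{n+1}\le X_{(i)}\mid\mathcal G_n)-i\big|.$$

Hill's impossibility result concerns $R_n=0$. It can now be made quantitative.

**Corollary 6.** *If $X$ is exchangeable and $P(X_1=X_2)=0$, then $\limsup_nER_n/(\log n)^\gamma=\infty$ for every $\gamma<1$.*

**Proof.** By monotonicity of distribution functions, $\|D_n\|\le R_n+1$. Apply Theorem 1. $\square$

### 4.2. Priors on densities and sharpness

With some control on the diffuseness of $\mu$, no subsequence is needed.

**Corollary 7.** *Suppose $X$ is exchangeable and $\mu$ has a nonzero absolutely continuous part with positive probability. Then, for some $c>0$ and all large $n$,*

$$E\|\mu_n-a_n\|\ge\frac{c\,\log n}{n\,\log\log n}.$$

**Proof.** Take $H_s$ as in the proof of Theorem 1, and let $g$ be the density of the absolutely continuous part. Counting cells gives $H_s(1/4)\le2s$ for large $s$. The Cauchy–Schwarz inequality on each cell gives

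$$e^{H_s(1/2)}\ge2^{s/2}\int_{-s}^s\sqrt g .$$

So $\liminf_sP(H_s(1/2)\ge s/4)>0$. Apply Theorem 2 with $\alpha=\delta=1/2$, $k=\lfloor s/8\rfloor$, $h=4s$ and $s=\lfloor\log n/(32A)\rfloor$. $\square$

The exponent in Theorem 1 cannot be improved. Consider the Pólya tree [13] on $(0,1]$ in which each dyadic interval divides its mass between its two halves in independent uniform proportions.

**Proposition 8.** *For this prior, $\mu$ is a.s. nonatomic and $E\|D_n\|\le5\log n+3$ for all $n$.*

**Proof.** Two observations fall in the same dyadic interval of length $2^{-j}$ with probability $(2/3)^j$. Hence $P(X_1=X_2)=0$.

Write $N(I)=n\mu_n(I)$, and define

$$\nu_j=\sum_{|I|=2^{-j}}N(I)\,a_n(\cdot\mid I),$$

so that $\nu_0=na_n$. If $I$ has halves $I_0$ and $I_1$, conjugacy gives $a_n(I_0\mid I)=(N(I_0)+1)/(N(I)+2)$. Thus, on an interval $I$ of length $2^{-j}$,

$$\nu_{j+1}-\nu_j=\frac{N(I_0)-N(I_1)}{N(I)+2}\,\{a_n(\cdot\mid I_0)-a_n(\cdot\mid I_1)\}.$$

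This has total mass zero, so $\|\nu_{j+1}-\nu_j\|\le1$. Consequently,

$$E\|D_n\|\le j+E\max_{|I|=2^{-j}}N(I)\le j+1+\binom n2(2/3)^j.$$

Take $j=\lceil5\log n\rceil$. $\square$

## 5. A conditionally identically distributed version of Hill's rule

The sequence $X$ is c.i.d. when $(a_n(B):n\ge0)$ is a martingale for every Borel set $B$, where $a_0$ is the law of $X_1$. In that case, $\mu_n$ still converges weakly, a.s., to a random probability measure $\mu$; see [3]. We show that Theorem 1 fails in this larger class.

Hill's rule does not say how to spread the mass inside a gap. The uniform choice is studied in [6], where it is shown to yield an asymptotically exchangeable sequence. A different choice gives an exact martingale.

Attach to each of the $n+1$ gaps $I$ a continuous distribution function $G_I$, concentrated on $I$ and strictly increasing there. Start from any such function on $\mathbb R$, and set

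$$a_n(-\infty,t]=\frac1{n+1}\sum_IG_I(t). \tag{14}$$

When $X_{n+1}=x$ falls in a gap with distribution function $G$, attach to the two new gaps the functions

$$G_-(t)=\Big(\frac{G(t)}{G(x)}\wedge1\Big)^2,\qquad G_+(t)=1-\Big(\frac{1-G(t)}{1-G(x)}\wedge1\Big)^2. \tag{15}$$

All other gaps keep their functions.

**Theorem 9.** *The sequence defined by (14)–(15) is c.i.d., its limit $\mu$ is a.s. nonatomic, and $\|D_n\|\le1$ a.s. for all $n$.*

**Proof.** Given $\mathcal G_n$ and the gap which is hit, $G(X_{n+1})$ is uniform on $(0,1)$. With $u=G(t)$, the conditional means of $G_-(t)$ and $G_+(t)$ are

$$u+\int_u^1\frac{u^2}{y^2}\,dy=2u-u^2\qquad\text{and}\qquad u-\int_0^u\frac{(1-u)^2}{(1-y)^2}\,dy=u^2 .$$

So $G_-+G_+-G$ has conditional mean $G$. Each gap is hit with probability $1/(n+1)$, and therefore

$$E\{(n+2)\,a_{n+1}\mid\mathcal G_n\}=(n+1)a_n+a_n.$$

Hence $X$ is c.i.d.

If $n\mu_n(-\infty,t]=i$, then $a_n(-\infty,t]$ lies between $i/(n+1)$ and $(i+1)/(n+1)$. This gives $\|D_n\|\le1$.

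Finally, given $\mathcal G_n$, the future counts in the $n+1$ gaps follow a Pólya urn with one initial ball of each colour. Their limiting frequencies are uniform on the simplex, so the largest of them tends to zero in probability as $n\to\infty$. Every real number lies in an open interval formed by two adjacent gaps and their common endpoint. By the portmanteau theorem, $\sup_x\mu\{x\}$ is at most twice the largest limiting frequency. Hence it is zero a.s. $\square$

Thus a martingale predictive rule for continuous data can agree with Hill's rule at every sample size. By Corollary 6, the predictive rule of any prior on nonatomic distributions must depart from it, in mean, by more than $(\log n)^\gamma$ ranks infinitely often, for every $\gamma<1$.

## References

[1] Benyamini, Y. and Sternfeld, Y. (1983). Spheres in infinite-dimensional normed spaces are Lipschitz contractible. *Proc. Amer. Math. Soc.* **88** 439–445.

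[2] Berti, P., Crimaldi, I., Pratelli, L. and Rigo, P. (2009). Rate of convergence of predictive distributions for dependent data. *Bernoulli* **15** 1351–1367. arXiv:1001.2152.

[3] Berti, P., Pratelli, L. and Rigo, P. (2004). Limit theorems for a class of identically distributed random variables. *Ann. Probab.* **32** 2029–2052.

[4] Berti, P., Pratelli, L. and Rigo, P. (2017). Rate of convergence of empirical measures for exchangeable sequences. *Math. Slovaca* **67** 1557–1570.

[5] Berti, P., Pratelli, L. and Rigo, P. (2018). Asymptotic predictive inference with exchangeable data. *Braz. J. Probab. Stat.* **32** 815–833.

[6] Bissiri, P.G., Holmes, C. and Walker, S.G. (2026). Posterior inference via Hill's prediction model. arXiv:2603.20071.

[7] Cifarelli, D.M., Dolera, E. and Regazzini, E. (2016). Frequentistic approximations to Bayesian prevision of exchangeable random elements. *Internat. J. Approx. Reason.* **78** 138–152.

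[8] Fortini, S. and Petrone, S. (2025). Exchangeability, prediction and predictive modeling in Bayesian statistics. *Statist. Sci.* **40**. arXiv:2402.10126.

[9] Halász, G. (1981). On Roth's method in the theory of irregularities of point distributions. In *Recent Progress in Analytic Number Theory* **2** 79–94. Academic Press.

[10] Hill, B.M. (1968). Posterior distribution of percentiles: Bayes' theorem for sampling from a population. *J. Amer. Statist. Assoc.* **63** 677–691.

[11] Hill, B.M. (1993). Parametric models for $A_n$: splitting processes and mixtures. *J. Roy. Statist. Soc. Ser. B* **55** 423–433.

[12] Lane, D.A. and Sudderth, W.D. (1978). Diffuse models for sampling and predictive inference. *Ann. Statist.* **6** 1318–1336.

[13] Mauldin, R.D., Sudderth, W.D. and Williams, S.C. (1992). Pólya trees and random distributions. *Ann. Statist.* **20** 1203–1221.

[14] OpenAI (2026). Thompson's group $F$ is nonamenable. Preprint (bibliographic details not verified).

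[15] Pitman, J. and Winkel, M. (2009). Regenerative tree growth: binary self-similar continuum random trees and Poisson–Dirichlet compositions. *Ann. Probab.* **37** 1999–2041.

[16] Schmidt, W.M. (1972). Irregularities of distribution, VII. *Acta Arith.* **21** 45–50.

[17] Vovk, V., Shen, J., Manokhin, V. and Xie, M. (2019). Nonparametric predictive distributions based on conformal prediction. *Mach. Learn.* **108** 445–474.
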